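\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cP}{{\cal P}}
\newcommand{\ep}{\epsilon}
\newcommand{\MS}{\overline{\rm MS}}
\begin{document}

\begin{center}
{\Large\bf An All-Order Relation between the Parton Densities\\[1mm]
of Longitudinal and Transverse Virtual Photons}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\noindent\underline{Abstract}\\[1mm]
Resolved photon cross sections at $ep$ colliders involve the parton densities of both transverse and longitudinal virtual photons. We show, to all orders of perturbative QCD, that the longitudinal densities are fixed by the virtuality slope of the transverse ones, the splitting functions and the deep inelastic coefficient functions. The relation holds up to a term proportional to the $\beta$ function, which is itself determined by lower orders. It yields the longitudinal densities through three loops from published functions, two orders beyond the accuracy used so far in $ep$ analyses. Closed expressions are given for the two-loop densities and the three-loop pure singlet density, and the consequences for heavy quark and jet production are discussed.

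\section{Introduction}

Gl\"uck, Reya and Stratmann showed \cite{GRS} that jet and $b\bar b$ production at HERA probe the parton densities of photons with virtualities $P^2$ of a few GeV$^2$, provided $P^2$ is well below the hard scale $\mu_F^2$. Their rates and their parametrization are of leading order (LO) and refer to transverse photons. A tagged electron, however, also radiates longitudinal photons, whose resolved contribution is not suppressed by $P^2/\mu_F^2$. The experiment measures
\begin{equation}\label{eff}
f_T+w\,f_L\;,\qquad w=\frac{2(1-y)}{1+(1-y)^2}\;,
\end{equation}
with $w=0.8$ at the inelasticity $y=0.5$ considered in \cite{GRS}.

For $\Lambda^2\ll P^2\ll\mu_F^2$ these densities are calculable \cite{UW}. They are known at next-to-next-to-leading order (NNLO) \cite{USU}, but for the spin average $f_T-\frac12f_L$, which corresponds to no physical $y$. The longitudinal densities were obtained in the leading logarithmic approximation by Ch\'yla \cite{Chyla} and have been compared with dijet data in that form \cite{H1}. Their two-loop input is implicit in the off-shell gluon matrix elements of \cite{MSvN,BMSS}. To our knowledge no three-loop result exists. The only all-order connection between the two polarizations that we know of is the momentum sum rule of Frankfurt and Gurvich \cite{FG}, which concerns a single Mellin moment.

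Here we derive such a connection for every moment and every parton. It gives the $(n+1)$-loop input for $f_L$ in terms of the $(n+1)$-loop photon--parton splitting function and quantities with at most $n$ loops. The argument is of the type introduced by Crewther \cite{Crewther} and uses the conformal invariance of QCD at its critical point in $4-2\ep$ dimensions \cite{BMMS}. The closest earlier step is due to Braun, Ji and Manashov \cite{BJM}. They used the two conserved structures of the correlator of two currents and a twist-two operator, together with its shadow, to construct the operator product expansion (OPE). Related analyses are \cite{CCP,INT}. We observe that the same correlator also contains the parton densities of the virtual photon.

Sec.~2 fixes the notation. The relation is derived in Sec.~3, evaluated at two and three loops in Sec.~4, and applied to electroproduction in Sec.~5. Sec.~6 summarizes the results. The Appendix lists the input functions and $x$-space expressions.

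\section{The Framework}

We work in massless QCD in $d=4-2\ep$ dimensions, in the $\MS$ scheme and to first order in $\alpha$. The coupling $a=\alpha_s/2\pi$ obeys
\begin{equation}
\frac{da}{d\ln\mu^2}=-a\,[\ep+b(a)]\;,\qquad b(a)=b_0a+\ldots\;,\qquad b_0=\frac{33-2n_f}{6}\;.
\end{equation}
The moments $f(N)=\int_0^1dx\,x^{N-1}f(x)$, with even $N\ge2$, are the forward matrix elements of twist-two operators between photons of virtuality $P^2$. For either polarization we write
\begin{equation}
q_i+\bar q_i=\frac{3\alpha}{\pi}\Big[e_i^2f^{ns}+\sum_je_j^2\,f^{ps}\Big]\;,\qquad
g=\frac{3\alpha}{\pi}\sum_je_j^2\,f^{g}\;.
\end{equation}
The symbol $f$ stands for $f^{ns}$ or for the singlet column vector $(f^{ns}+n_ff^{ps},f^g)$. Diagrams with the two photons on different quark lines form a separate flavour class. They start at order $a^3$, vanish for $u,d,s$ quarks, and are left out.

The renormalized $f_{T,L}$ depend on $a$, $\ep$ and $\ln(\mu^2/P^2)$, and we keep their positive powers of $\ep$. They evolve according to
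\begin{equation}\label{evol}
\frac{df_T}{d\ln\mu^2}=k+(\cP+\ep)f_T\;,\qquad
\frac{df_L}{d\ln\mu^2}=(\cP+\ep)f_L\;.
\end{equation}
Here $\cP=a\cP^{(0)}+\ldots$ and $k=k^{(0)}+ak^{(1)}+\ldots$ are the parton--parton and photon--parton splitting functions. The explicit $\ep$ arises because $\alpha$ has been factored out. It suffices to know the inputs $f=\sum_na^nf^{(n)}$ at $\mu^2=P^2$, where $f^{(n)}$ has $n+1$ loops. By (\ref{evol}), the slope of the transverse density at fixed $\mu$ is
\begin{equation}\label{slope}
\dot f_T\equiv-\frac{\partial f_T}{\partial\ln P^2}
=k+(\cP+\ep)f_T+a(\ep+b)\frac{\partial f_T}{\partial a}\;.
\end{equation}
At $\ep=0$ its term of order $a^n$ does not contain $f_T^{(n)}$.

With $\bar x=1-x$ and $Z=e^{\ep\gamma_E}\Gamma(1+\ep)\,(x\bar x)^{-\ep}$, the one-loop box gives
\begin{equation}\label{box}
f_T^{ns(0)}=\frac{(1-\ep-2x\bar x)Z-(1-2x\bar x)}{\ep}\;,\qquad f_L^{ns(0)}=4x\bar x\,Z\;.
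\end{equation}

Let $C_L$ and $C_T=C_2-C_L$ be the usual deep inelastic coefficient functions at $\mu^2=Q^2$, again with $\ep$ retained. In the nonsinglet case we set $R=C_L/C_T$. In the singlet case they are row vectors, and we define the matrix $R=r_0+r_1\cP$ by
\begin{equation}\label{Rdef}
C_L=C_T\,R\;.
\end{equation}
These two equations for $r_0,r_1$ have determinant $aP_{qg}^{(0)}[1+O(a)]$. Hence $R=aR^{(1)}+a^2R^{(2)}+\ldots$ is a unique power series. It commutes with $\cP$, and its eigenvalue $r$ on an eigenoperator of $\cP$ is the ratio $C_L/C_T$ for that operator.

\section{The Relation between $f_L$ and $f_T$}

Define
\begin{equation}\label{rho}
\rho(\lambda,r,\ep)=\frac{1}{1-\ep+\lambda}\;
\frac{d-2+u-(d-2)\,\chi\,(1-u)}{d-2+u+\chi\,(1-u)}\;,
\end{equation}
where
\begin{equation}
u=r\,\frac{N+1-2\ep-\lambda}{N-\lambda}\;,\qquad
\chi=\frac{(N-2-2\lambda)(N-1-2\lambda)}{(N+2-2\ep-2\lambda)(N+1-2\ep-2\lambda)}\;.
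\end{equation}
In four dimensions, with $M=N-2\lambda$, this reads
\begin{equation}\label{rho4}
\rho(\lambda,r,0)=\frac1{1+\lambda}\;\frac{4M+(M^2-M+2)\,u}{M^2+M+2+2Mu}\;.
\end{equation}
Since $\rho$ is regular at the origin, $\rho(\cP,R,\ep)$ is a power series in $a$ and $\ep$. Let $\Phi_{mj}$ be the coefficient of $a^m\ep^j$ in
\begin{equation}
\Phi(a,\ep)=f_L-\rho(\cP,R,\ep)\,\dot f_T\qquad(\mu^2=P^2)\;.
\end{equation}
Our main result is that, in four dimensions and to all orders in $a$,
\begin{equation}\label{main}
\boxed{\;f_L=\rho(\cP,R,0)\,\dot f_T+b(a)\sum_{m,j\ge1}a^m\,[-b(a)]^{j-1}\,\Phi_{mj}\;}
\end{equation}
At order $a^n$ the sum contains only $m\le n-1$. Together with (\ref{slope}), this means that $k^{(n)}$ is the only $(n+1)$-loop quantity needed for $f_L^{(n)}$. We first show that $\Phi$ vanishes at the critical point $\ep=-b(a)$ and then return to $\ep=0$.

\paragraph{The critical point.}
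At $\ep=-b(a)$, correlators of gauge invariant operators at separated points are conformally covariant, order by order in perturbation theory \cite{BMMS}. Take an eigenoperator of $\cP$ with eigenvalue $\lambda$. After adding total derivatives, which do not affect forward matrix elements, it is a primary operator $O$ of spin $N$ and dimension
\begin{equation}
\Delta=d-2+N-2\lambda\;.
\end{equation}
Until further notice $f_{T,L}$ and $C_{T,L}$ refer to $O$. We assume $\lambda\ne0$ and $\lambda+\ep\ne0$. For generic $n_f$ this excludes only the energy--momentum tensor, which is treated separately below. By (\ref{evol}), $f_L$ and $\dot f_T$ are proportional to $(P^2)^{-\ep-\lambda}$, and $f_T$ is a constant plus $\dot f_T/(\ep+\lambda)$.

In Euclidean space, contract the indices of $O$ with a complex null vector $n$ and consider
\begin{equation}
G=\langle J_\mu(x_1)J_\nu(x_2)\,O(x_3,n)\rangle\;,
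\end{equation}
where $J$ is the electromagnetic current. We shall let $x_3\to\infty$, or integrate over $x_3$, and then Fourier transform in $x_1-x_2$ with momentum $p$, $p^2=P^2$. Contract both currents with a unit vector $e\perp p$ and put $\omega=n\cdot p$, $\eta=n\cdot e$. Current conservation, covariance and scaling leave two structures,
\begin{equation}\label{pair}
\omega^N(P^2)^{-h}\Big[X_T+(X_T+X_L)\,\frac{\eta^2P^2}{\omega^2}\Big]\;.
\end{equation}
Transverse photons have $\eta=0$. Longitudinal ones have $\eta^2=-\omega^2/P^2$ and give $-X_L$. The sign accounts for the opposite norm of the longitudinal polarization in Minkowski space. The two operations have the following meaning.

(i) Primaries of different dimension or spin are orthogonal. The limit $x_3\to\infty$ therefore selects the leading OPE coefficient of $O$ in $J\times J$. Thus $(X_T,X_L)\propto(C_T,C_L)$ and $h=N-\lambda$. This limit determines $G$ completely, because a conformal map can always send $x_3$ to infinity.

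(ii) The integral over $x_3$ is the forward photon matrix element of $O$. Its nonconstant part has $(X_T,X_L)\propto(\dot f_T/h,\,f_L)$ and $h=\ep+\lambda$.

In (ii) the integration passes through coincident points, where $G$ is defined only up to local operators. Terms supported at $x_1=x_2$ are polynomial in $p$ and give the constant in $f_T$. Terms supported at $x_3=x_1$ or $x_3=x_2$ are two-point functions of $J$ with a local operator. In a conformal theory these are derivatives of $\langle JJ\rangle$, so they scale as $(P^2)^{-\ep}$ times an integer power. Neither kind contributes to the power $(P^2)^{-\ep-\lambda}$. Its coefficient can therefore be computed from $G$ at separated points, by analytic continuation in $\Delta$.

\paragraph{A basis for $G$.}
We use the standard representation of conformal correlators as integrals over the half space $z>0$ with metric $(dz^2+dx^2)/z^2$ \cite{AdS}. It serves only to construct covariant functions; no duality is assumed. Set $P=1$. A source $e_\mu e^{ipx}$ for $J$ extends to the solution $A_\mu=e_\mu e^{ipx}\phi(z)$ of Maxwell's equations, with
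\begin{equation}\label{phi}
\phi=z^\nu K_\nu(z)\;,\quad \nu=\frac d2-1\;,\quad
\phi'=-z^\nu K_{\nu-1}(z)\;,\quad \phi''=\phi+\frac{d-3}{z}\,\phi'\;.
\end{equation}
Let $F$ be its field strength and $\bar F$ that of the second source, of momentum $-p$. For a null vector $m$ in the orthonormal frame $z\partial_a$, define
\begin{align}
V_1(m)&=-m^{a_1}\!\cdots m^{a_N}\,\bar F_{a_1c}\nabla_{a_2}\!\cdots\nabla_{a_{N-1}}F_{a_Nc}\;,\nonumber\\
V_2(m)&=\tfrac12\,m^{a_1}\!\cdots m^{a_N}\,\bar F_{bc}\nabla_{a_1}\!\cdots\nabla_{a_N}F_{bc}+\tfrac12\kappa\,V_1(m)\;,
\end{align}
with $\kappa=N(N-1)$. With $\xi=(x-x_3,z)$, the integrals
\begin{equation}\label{Gi}
G_i=\int\frac{d^dx\,dz}{z^{d+1}}\Big(\frac z{\xi^2}\Big)^{\Delta}\,
V_i\Big(n-2\xi\,\frac{n\cdot\xi}{\xi^2}\Big)
\end{equation}
transform like $G$. They are conserved because the $V_i$ are gauge invariant. They are defined for $d/2<\Delta<4$ and continued analytically from there.

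For $x_3\to\infty$ the kernel in (\ref{Gi}) becomes $|x_3|^{-2\Delta}z^\Delta$, and the argument of $V_i$ becomes a constant null vector, which we rename $n$. Integrated over $x_3$, the kernel becomes a constant times $z^{d-\Delta}n^{a_1}\!\cdots n^{a_N}$, since no other tensor can be formed from $N$ factors of $n$. Up to factors independent of $i$ and of the polarization, both operations thus give
\begin{equation}\label{Bs}
\int_0^\infty dz\,z^{s-d-1}\,V_i(n)\;,\qquad
s=\begin{cases}\Delta&\text{in case (i)}\\ d-\Delta&\text{in case (ii)}\;.\end{cases}
\end{equation}

Let $\hat z$ be the unit vector along $z$. In the orthonormal frame
\begin{equation}
F=z^2e^{ipx}{\cal F}\;,\qquad {\cal F}=i\phi\;p\wedge e+\phi'\,\hat z\wedge e\;,\qquad
n\cdot\nabla=i\omega z+{\cal M}\;.
\end{equation}
The connection acts on each frame index by ${\cal M}\hat z=-n$ and ${\cal M}v=(n\cdot v)\hat z$ for $v\perp\hat z$. In particular $n$ and $z$ are annihilated by $n\cdot\nabla$. With $v=\omega e-\eta p$, so that $n\cdot v=0$ and $v^2=\omega^2+\eta^2$,
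\begin{align}
n\cdot{\cal F}&=i\phi\,v-\eta\phi'\hat z\;,&
{\cal MF}&=i\phi\,\hat z\wedge v-\phi'\,n\wedge e\;,\nonumber\\
{\cal M}^2{\cal F}&=-i\phi\,n\wedge v-\eta\phi'\,n\wedge\hat z\;,&
{\cal M}^3{\cal F}&=0\;.
\end{align}
The products of $\bar{\cal F}$ with ${\cal F}$, ${\cal MF}$ and ${\cal M}^2{\cal F}$, each including the factor $\frac12$, are $\phi^2+\phi'^2$, $2i\omega\phi\phi'$ and $\eta^2\phi'^2-v^2\phi^2$. In $V_1$ the connection drops out, because ${\cal M}(n\cdot{\cal F})\propto n$. Hence
\begin{align}
V_1(n)&=(i\omega)^Nz^{N+2}\Big[\Big(1+\frac{\eta^2}{\omega^2}\Big)\phi^2+\frac{\eta^2}{\omega^2}\,\phi'^2\Big]\;,\nonumber\\
V_2(n)&=(i\omega)^Nz^{N+2}\Big[z^2(\phi^2+\phi'^2)+2Nz\phi\phi'+\kappa\Big(1+\frac{\eta^2}{\omega^2}\Big)\phi^2\Big]\;.
\end{align}

Put $h=(s+N+2-d)/2$, which agrees with the values in (i) and (ii), and let $I=\int_0^\infty dz\,z^{2h-1}\phi^2$. The formula
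$\int_0^\infty dz\,z^{2c-1}K_\nu^2=2^{2c-3}\,\Gamma(c)^2\,\Gamma(c+\nu)\Gamma(c-\nu)/\Gamma(2c)$
and partial integration with (\ref{phi}) give
\begin{gather}
\int dz\,z^{2h-1}\phi'^2=\frac{h\,I}{h+d-3}\;,\qquad \int dz\,z^{2h}\phi\phi'=-hI\;,\nonumber\\
\int dz\,z^{2h+1}(\phi^2+\phi'^2)=h(2h+d-2)\,I\;.
\end{gather}
In terms of $t=X_T/(h+d-3)$ and $l=X_L/h$, and up to the common factor $i^NI/(h+d-3)$, the integrals (\ref{Bs}) are therefore
\begin{equation}
(t,l)_1=(1,1)\;,\qquad (t,l)_2=\big(\,\kappa+h(s-N)\,,\;-(h+d-3)(s-N)\,\big)\;.
\end{equation}
For a combination $g_1G_1+g_2G_2$ it follows that
\begin{align}
t-l&=g_2\,s(s-1)\;,\label{tl}\\
(d-2)\,t+l&=(d-1)\,g_1+g_2\Big[(d-2)\kappa+\frac{d-3}{2}(s-N)(s+N-d)\Big]\;.\label{inv}
\end{align}
At $s=\Delta$ these equations can be solved for $g_1,g_2$, whatever the values of $C_T$ and $C_L$. By (i), $G$ equals the resulting combination.

The right side of (\ref{inv}) is unchanged by $s\to d-s$, while (\ref{tl}) is multiplied by $(\Delta-d)(\Delta-d+1)/[\Delta(\Delta-1)]=\chi$. The ratio $l/t$ equals $u$ in case (i) and $u'=(1-\ep+\lambda)f_L/\dot f_T$ in case (ii). Consequently
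\begin{equation}
\frac{1-u'}{d-2+u'}=\chi\;\frac{1-u}{d-2+u}\;.
\end{equation}
Solving for $u'$ gives $f_L=\rho(\lambda,r,\ep)\,\dot f_T$.

For the energy--momentum tensor ($N=2$, $\lambda=0$), insertion at zero momentum amounts to varying a constant metric in the vacuum polarization $\Pi(P^2)[P^2e^2-(p\cdot e)^2]$. Up to a common factor this gives $f_T=d(P^2\Pi)/dP^2+{\rm const}$ and $f_L=-d\Pi/d\ln P^2$, the sum rules of \cite{FG}. At the critical point $f_L\propto(P^2)^{-\ep}$, so that $\dot f_T=(1-\ep)f_L$. This agrees with (\ref{rho}), because $\chi=0$ in this case.

\paragraph{Return to four dimensions.}
We have shown for every eigenoperator, and hence for the vector $f$, that $\Phi(a,-b(a))=0$. The coefficients of this series are rational in $n_f$, so the restriction to generic $n_f$ can be dropped. Moreover, the moments of (\ref{box}) satisfy
\begin{equation}
\frac{f_L^{(0)}}{\dot f_T^{(0)}}=\frac{4(N-\ep)}{(N+1-2\ep)(N+2-2\ep)-2(N-\ep)}=\rho(0,0,\ep)\;,
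\end{equation}
so that $\Phi_{0j}=0$ for all $j$. Writing $\Phi(a,0)=\Phi(a,0)-\Phi(a,-b(a))$ and expanding in the second argument gives (\ref{main}). This completes the derivation.

The dependence on $\lambda$ can be tested at small $x$. For $N=1$ and $\ep=0$, take for $r$ the ratio $2\lambda(1-\lambda)/[(1+\lambda)(2-\lambda)]$ of the longitudinal and transverse photon impact factors \cite{CH}. Then (\ref{rho4}) gives $\rho=r/\lambda$. The target photon thus has the same ratio as the probe, as high energy factorization requires.

\section{Two- and Three-Loop Densities}

Let $D=N^2+N+2$ and $W=(N^2-1)(N^2-4)$. At the origin, (\ref{rho4}) and its first derivatives are
\begin{equation}
\rho_0=\frac{4N}{D}\;,\qquad \rho_\lambda=-\frac{4N}D+\frac{8(N^2-2)}{D^2}\;,\qquad
\rho_r=\frac{(N+1)W}{ND^2}\;.
\end{equation}
We denote the one-loop moments of $k^{ns}$, $f_T^{ns}$ and $f_L^{ns}$ at $\ep=0$ by $k_0$, $t_0$ and $\ell_0=\rho_0k_0$. They are listed with all other inputs in the Appendix. With $S_j=\sum_{i=1}^Ni^{-j}$, a recurring combination is
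\begin{equation}
Y\equiv\rho_0t_0+\rho_\lambda k_0=B-\frac4{ND}\;,\qquad
B=\ell_0(S_1-1)+\frac{4(4+N-N^2)}{(N+1)^2(N+2)^2}\;.
\end{equation}

At order $a$ the $\beta$ term in (\ref{main}) is absent. From (\ref{Rdef}) we have $R^{(1)}_{qq}=C^{(1)}_{L,q}$ and $R^{(1)}_{qg}=C_{L,g}^{(1)}=\rho_0P_{qg}$. Since $R$ commutes with $\cP$, also $R^{(1)}_{gq}=\rho_0P_{gq}$. Therefore
\begin{align}
f_L^{ns(1)}&=\rho_0k^{ns(1)}+P_{qq}Y+\rho_rk_0\,C_{L,q}^{(1)}\nonumber\\
&=C_F\ell_0\Big(S_1^2-S_2+\frac52\Big)+P_{qq}B
+2C_F\,\frac{N^4-2N^3-8N^2-N+2}{N^2(N+1)^3(N+2)}\;,\label{ns1}\\
f_L^{g(1)}&=\rho_0k^{g(1)}+P_{gq}\,(Y+\rho_0\rho_rk_0)\nonumber\\
&=P_{gq}B-4C_F\,\frac{N^4+2N^3+6N^2+N-2}{(N-1)N^2(N+1)^3(N+2)}\;.\label{g1}
\end{align}
The individual terms have poles at the complex zeros of $D$, which the harmonic sums and rational factors of such matrix elements do not possess. Their cancellation is not built into (\ref{main}), and it tests the relation against the known two-loop splitting functions. At $N=2$ the two results are $\frac{13}{18}C_F$ and $-\frac29C_F$. With $\ell_0=\frac13$ their sum reproduces the factor $1+\alpha_s/\pi$ of the Adler function, as demanded by \cite{FG}.

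At order $a^2$ we need, from (\ref{slope}),
\begin{gather}
\dot f_T^{(0)}=k^{(0)}+\ep f_T^{(0)}\;,\qquad
\dot f_T^{(1)}=k^{(1)}+\cP^{(0)}f_T^{(0)}+2\ep f_T^{(1)}\;,\nonumber\\
\dot f_T^{(2)}\big|_{\ep=0}=k^{(2)}+\cP^{(1)}f_T^{(0)}+(\cP^{(0)}+b_0)f_T^{(1)}\;.
\end{gather}
The expansion coefficients of $\rho(\cP,R,\ep)$ are
\begin{align}
\rho^{(1)}&=\rho_\lambda\cP^{(0)}+\rho_rR^{(1)}\;,\nonumber\\
\rho^{(2)}&=\rho_\lambda\cP^{(1)}+\rho_rR^{(2)}+\tfrac12\rho_{\lambda\lambda}(\cP^{(0)})^2
+\rho_{\lambda r}\cP^{(0)}R^{(1)}+\tfrac12\rho_{rr}(R^{(1)})^2\;.
\end{align}
The complete three-loop input is then
\begin{align}
f_L^{(2)}={}&\Big[\rho_0\dot f_T^{(2)}+\rho^{(1)}\dot f_T^{(1)}+\rho^{(2)}\dot f_T^{(0)}\Big]_{\ep=0}\nonumber\\
&+b_0\,\frac{\partial}{\partial\ep}\Big[f_L^{(1)}-\rho_0\dot f_T^{(1)}-\rho^{(1)}\dot f_T^{(0)}\Big]_{\ep=0}\;,\label{three}
\end{align}
where in the second line $\rho_0$, $\rho_\lambda$ and $\rho_r$ keep their $\ep$ dependence from (\ref{rho}).

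Every quantity on the right has been published. The function $k^{(2)}$ is given in \cite{MVV1,MVV2}, as exact moments for $N\le12$ and as an accurate parametrization in $x$. The coefficient functions, including the one-loop terms of order $\ep$, are in \cite{ZvN}. Finally, $f_T^{(1)}$ and $f_L^{(1)}$ through order $\ep$ follow by $\MS$ subtraction from the one-particle irreducible $C_FT_Fn_f$ parts of the `phys' and `eom' gluon matrix elements of \cite{BMSS}.

The pure singlet part can be reduced to a short expression. The second line of (\ref{three}) is the same for singlet and nonsinglet quarks, so it cancels in their difference. Dividing that difference by $n_f$ gives
\begin{align}
f_L^{ps(2)}={}&\rho_0k^{ps(2)}+\ell_0f_T^{g(1)}+P_{ps}Y+\rho'k_0\big(k^{g(1)}+P_{gq}t_0\big)\nonumber\\
&+\rho_rk_0R_{ps}+\tfrac12\rho''k_0^2P_{gq}\;.\label{psraw}
\end{align}
The primes denote derivatives of $\rho(\tau,\rho_0\tau,0)$ at $\tau=0$. With $H=N^4-8N^3-9N^2-4N-4$ they are $\rho'=4H/D^3$ and
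\begin{align}
\tfrac12D^3\rho''={}&-4H+16(N^3-6N-2)+\frac{4W}N-8(N+1)(4N^3-10N)\nonumber\\
&+\frac{16(N+1)(2N+1)W}{D}-\frac{32N(N+1)^2W}{D^2}\;.
\end{align}
Eq.~(\ref{Rdef}) gives
\begin{equation}
R_{ps}=C_{L,ps}^{(2)}-\frac{C^{(1)}_{T,g}}{n_f}\,\rho_0P_{gq}
=\frac{4C_F\,(N^3-N^2+4)}{(N-1)N(N+1)^3(N+2)^2}\;.
\end{equation}
The double poles of (\ref{psraw}) at $D=0$ cancel because $W+8N^2=(N^2-N+2)D$. The simple poles cancel if and only if $k^{ps(2)}=2C_F/N^3$ at $D=0$. The three-loop function (\ref{kps}) of \cite{MVV2} has exactly this value, which is an independent three-loop test of (\ref{main}). Collecting the remaining terms, we obtain
\begin{align}
f_L^{ps(2)}={}&\ell_0f_T^{g(1)}+P_{ps}B
+\frac{2C_F}{(N-1)N^3(N+1)^3(N+2)^2}\nonumber\\
&\hspace{26mm}\times\Big[2H\,(S_1-1)+\frac{Z_9}{(N+1)^2(N+2)^2}\Big]\;,\label{ps}\\
Z_9={}&5N^9+32N^8+102N^7+150N^6-3N^5-302N^4\nonumber\\
&-448N^3-352N^2-144N-32\;.\nonumber
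\end{align}
Here $f_T^{g(1)}$ is the known two-loop transverse gluon input. At $N=2$ both (\ref{psraw}) and (\ref{ps}) give $\frac13f_T^{g(1)}+\frac{233}{1944}C_F$.

\section{Heavy Quark and Jet Electroproduction}

After integration over the electron azimuth, the cross section is
\begin{equation}
\frac{d\sigma_{ep}}{dP^2dy}=\frac{\alpha}{2\pi P^2}\,\frac{1+(1-y)^2}{y}\,(\sigma_T+w\,\sigma_L)\;.
\end{equation}
With the usual collinear factorization, and up to powers of $P^2/\mu_F^2$,
\begin{equation}\label{fact}
\sigma_T=\sigma_{dir}+\hat\sigma\otimes f_T\;,\qquad\sigma_L=\hat\sigma\otimes f_L\;.
\end{equation}
Here $\hat\sigma$ contains the hadronic subprocess cross sections and the proton densities, and $\sigma_{dir}$ is independent of $P^2$. No direct term enters $\sigma_L$. The inputs of Sec.~4, three-loop evolution \cite{MVV3} and the NNLO subprocess cross sections for heavy quarks and jets \cite{NNLO} therefore determine $\sigma_L$ at NNLO. In addition, adding $(w+\frac12)f_L$ with (\ref{ns1}) and (\ref{g1}) converts the NNLO densities of \cite{USU} into the measured combination (\ref{eff}).

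The second moments indicate the size of these effects. At one loop $f_L/f_T=[\ln(\mu_F^2/P^2)+\frac23]^{-1}$. For the jet kinematics $E_T=7$~GeV, $P^2=5$~GeV$^2$ and $y=0.5$ of \cite{GRS}, longitudinal photons thus add $27\%$ to the parton momentum. The two-loop input raises the longitudinal quark momentum by the fraction $\frac{26}9a$ and adds a gluon momentum of $-\frac89a$ in the same units. For $\alpha_s(P^2)=0.3$ these are $+14\%$ and $-4\%$.

At lowest order $\rho=\rho_0$ is the same for all partons and commutes with the evolution. Inverting its Mellin transform turns (\ref{main}) and (\ref{fact}) into a relation between cross sections,
\begin{equation}\label{obs}
\sigma_L(y)=-4\int_0^1d\zeta\,\sqrt\zeta\,\Big[\cos\theta+\frac{\sin\theta}{\sqrt7}\Big]\,
\frac{\partial\sigma_T(\zeta y)}{\partial\ln P^2}\;,\qquad \theta=\frac{\sqrt7}2\ln\zeta\;.
\end{equation}
It holds at fixed $E_T$ and laboratory rapidity of the jets or heavy quarks, and it requires no parton densities of either the photon or the proton.

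For heavy quarks the leading power correction to $\sigma_L$, from $\gamma^*g\to h\bar h$, can be bounded. Let $\beta$ be the quark velocity, ${\cal L}=\ln\frac{1+\beta}{1-\beta}$ and $\delta=(1-\beta^2)P^2/4m_h^2$. Eqs.~(3.3) and (3.4) of \cite{GRS} give
\begin{equation}
\frac{C_L}{C_2-C_L}=\frac{2\delta\,A_L}{A_T+2\beta\delta+({\cal L}-\beta)\delta^2}\;,
\end{equation}
where the power series in $\beta$ show that
\begin{align}
A_L&=2\beta-(1-\beta^2){\cal L}\le\tfrac43\beta^3+\tfrac23\beta^5\;,\nonumber\\
A_T&=\tfrac12(3-\beta^4){\cal L}-\beta(2-\beta^2)\ge\beta+2\beta^3-\tfrac25\beta^5\;.
\end{align}
Using $\beta^6\ge\beta^4-\beta^2/4$, we find $A_T-4(1-\beta^2)A_L\ge\beta\,(1-4\beta^2+\frac{74}{15}\beta^4)\ge0$. Hence at LO $\sigma_L^{dir}\le(P^2/8m_h^2)\,\sigma_T^{dir}$ for any nonnegative gluon density. For $m_b=4.5$~GeV and $P^2=1$~GeV$^2$ the bound is about $0.6\%$.

\section{Summary and Conclusions}

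Eq.~(\ref{main}) determines the parton densities of the longitudinal virtual photon, to all orders, from the $P^2$ slope of the transverse densities and lower-order quantities. It extends the momentum sum rule of \cite{FG} to all moments and to each parton separately. The relation and its three-loop consequences (\ref{three}) and (\ref{ps}) are the new results. They raise the accuracy of the longitudinal densities, omitted in \cite{GRS} and used at LO since \cite{Chyla}, to NNLO. The two-loop expressions serve as a test and as a compact form of information implicit in \cite{MSvN,BMSS}; we have not compared them term by term with those papers.

The results are perturbative. They require $\Lambda^2\ll P^2\ll\mu_F^2$ and do not describe the hadronic component that matters for $P^2\lesssim1$~GeV$^2$. The three-loop nonsinglet and gluon inputs are fixed by (\ref{three}), but we have not expanded them in harmonic sums. No numerical cross sections have been computed.

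\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

All inputs below are taken at $\ep=0$ and expanded in $a=\alpha_s/2\pi$, and pure singlet quantities are given per flavour. At one loop,
\begin{gather}
k_0=\frac{D}{N(N+1)(N+2)}\;,\qquad \ell_0=\frac4{(N+1)(N+2)}\;,\nonumber\\
t_0=k_0(S_1-1)+\frac1{N^2}-\frac4{(N+1)^2}+\frac4{(N+2)^2}\;,\qquad P_{qg}=n_fk_0\;,\nonumber\\
P_{qq}=C_F\Big[\frac32+\frac1{N(N+1)}-2S_1\Big]\;,\qquad P_{gq}=\frac{C_FD}{(N-1)N(N+1)}\;,\nonumber\\
C_{L,q}^{(1)}=\frac{2C_F}{N+1}\;,\qquad C_{L,g}^{(1)}=n_f\ell_0\;,\qquad
C_{T,g}^{(1)}=n_f\Big[\frac1{N^2}-k_0(S_1+1)\Big]\;.
\end{gather}
The two-loop functions \cite{MVV1,ZvN,MVV3} are
\begin{align}
k^{ns(1)}&=\frac{C_F}2\Big[(2S_1^2-2S_2+5)k_0-\frac{4S_1}{N^2}
+\frac{11N^4+26N^3+15N^2+8N+4}{N^3(N+1)^3(N+2)}\Big]\;,\nonumber\\
k^{g(1)}&=-C_F\,\frac{2N^6+4N^5+N^4-10N^3-5N^2-4N-4}{(N-1)N^3(N+1)^3(N+2)}\;,\nonumber\\
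P_{ps}&=C_F\,\frac{5N^5+32N^4+49N^3+38N^2+28N+8}{(N-1)N^3(N+1)^3(N+2)^2}\;,\nonumber\\
C_{L,ps}^{(2)}&=\frac{-4C_F}{(N-1)N(N+1)^2(N+2)}\nonumber\\
&\qquad\times\Big[DS_1+\frac{N^5+2N^4+2N^3-5N^2-12N-4}{N(N+1)(N+2)}\Big]\;.
\end{align}
With $a_j=1/(N+j)$, the moments of Eq.~(8) of \cite{MVV2} are, in our normalization,
\begin{align}
k^{ps(2)}=C_F\Big[&\tfrac{154}{81}a_{-1}-27a_0+\tfrac{43}2a_0^2-18a_0^3+6a_0^4-4a_0^5\nonumber\\
&-\tfrac92a_1+23a_1^2-13a_1^3-6a_1^4+8a_1^5\nonumber\\
&+\tfrac{4795}{162}a_2+\tfrac{224}{27}a_2^2-\tfrac{28}9a_2^3-\tfrac{16}3a_2^4\Big]\;.\label{kps}
\end{align}

For use in evolution programs we invert (\ref{ns1}) and (\ref{g1}). With $\Omega=\pi^2/6-{\rm Li}_2(x)$,
\begin{align}
f_L^{ns(1)}(x)=C_F\Big[&-4x\bar x\ln^2\bar x-2\bar x(1+8x)\ln\bar x-4x(3-2x)\,\Omega\nonumber\\
&+4x(1-2x)\ln^2x-2(1-2x+8x^2)\ln x-2\bar x(3-5x)\Big]\;,\\
f_L^{g(1)}(x)=4C_F\Big[&-\frac{1-3x+2x^3}{3x}\ln\bar x+x\,\Omega+x\ln^2x\nonumber\\
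&+\Big(1+3x-\frac23x^2\Big)\ln x-\frac1{9x}+\frac53-\frac23x-\frac89x^2\Big]\;.
\end{align}
The next-to-leading order inputs at $\mu^2=P^2$ are $f_L^{ns}=4x\bar x+af_L^{ns(1)}$ and $f_L^g=af_L^{g(1)}$.

\begin{thebibliography}{99}
\bibitem{GRS} M. Gl\"uck, E. Reya and M. Stratmann, Phys. Rev. D54 (1996) 5515, hep-ph/9605297.
\bibitem{UW} T. Uematsu and T.F. Walsh, Nucl. Phys. B199 (1982) 93.
\bibitem{USU} T. Ueda, K. Sasaki and T. Uematsu, hep-ph/0703296 and arXiv:0902.3086.
\bibitem{Chyla} J. Ch\'yla, hep-ph/0006232.
\bibitem{H1} H1 Collaboration, hep-ex/0401010.
\bibitem{MSvN} Y. Matiounine, J. Smith and W.L. van Neerven, Phys. Rev. D57 (1998) 6701.
\bibitem{BMSS} J. Bl\"umlein, P. Marquard, C. Schneider and K. Sch\"onwald, arXiv:2202.03216.
\bibitem{FG} L.L. Frankfurt and E.G. Gurvich, hep-ph/9505406.
\bibitem{Crewther} R.J. Crewther, Phys. Rev. Lett. 28 (1972) 1421; D.J. Broadhurst and A.L. Kataev, Phys. Lett. B315 (1993) 179.
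\bibitem{BMMS} V.M. Braun, A.N. Manashov, S. Moch and M. Strohmaier, arXiv:1810.04993.
\bibitem{BJM} V.M. Braun, Y. Ji and A.N. Manashov, arXiv:2011.04533.
\bibitem{CCP} L. Cornalba, M.S. Costa and J. Penedones, arXiv:0911.0043.
\bibitem{INT} H. Isono, T. Noumi and T. Takeuchi, arXiv:1903.01110.
\bibitem{AdS} E. Witten, hep-th/9802150; M.S. Costa, V. Gon\c calves and J. Penedones, arXiv:1404.5625.
\bibitem{CH} S. Catani and F. Hautmann, Nucl. Phys. B427 (1994) 475.
\bibitem{MVV1} S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B621 (2002) 413.
\bibitem{MVV2} A. Vogt, S. Moch and J.A.M. Vermaseren, hep-ph/0511112.
\bibitem{ZvN} E.B. Zijlstra and W.L. van Neerven, Nucl. Phys. B383 (1992) 525.
\bibitem{MVV3} S. Moch, J.A.M. Vermaseren and A. Vogt, Nucl. Phys. B688 (2004) 101 and B691 (2004) 129.
\bibitem{NNLO} M. Czakon, P. Fiedler and A. Mitov, Phys. Rev. Lett. 110 (2013) 252004; J. Currie, E.W.N. Glover and J. Pires, Phys. Rev. Lett. 118 (2017) 072002.
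\end{thebibliography}
\end{document}
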